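\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,tikz,titlesec}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\titleformat{\section}{\normalfont\scshape\centering}{\thesection}{0.7em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RG}{\mathrm{Rep}_q\mathrm{GL}_t}
\newcommand{\RL}{\mathrm{Rep}_q\mathrm{L}_t}
\newcommand{\RP}{\mathrm{Rep}_q\mathrm{P}_t}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\SkG}{\mathrm{Sk}_{\mathrm{GL}_t}}
\newcommand{\SkL}{\mathrm{Sk}_{\mathrm{L}_t}}
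\newcommand{\SL}{S_{\mathrm L}}
\newcommand{\SP}{S_{\mathrm P}}
\newcommand{\Z}{\mathcal Z}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}[1]{\langle #1\rangle}
\begin{document}

\begin{center}
{\Large\bfseries Sorting strands: short proofs for HOMFLY parabolic\\[2pt] restriction and the Turaev coproduct}\\[0.4cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We give elementary proofs of G\'omez Garc\'ia's theorems, which obtain the Turaev coproduct from a skein theory with parabolic defects, and of Turaev's bialgebra theorem itself. When the strands of a diagram are stacked in the order of their labels, Jaeger's state sum cannot reconnect different layers. This gives multiplicativity and invariance under the second and third Reidemeister moves, and the only computation left is a telescoping sum. The defect bimodule is then identified by one induction, which works on every framed surface.
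\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context and motivation}
The HOMFLY skein algebra $\SkG(S)$ of an oriented surface is spanned by framed links in $S\times I$, subject to relations interpolating those of quantum $\mathrm{GL}_n$. Jaeger \cite{Jae} found a state sum expressing the HOMFLY polynomial of rank $t_1+t_2$ through those of ranks $t_1$ and $t_2$. Turaev carried it over to surfaces:

\begin{theorem*}[\cite{Tur}]
For every framing $f$ of $S$, Jaeger's state sum defines a coproduct $\Delta_f$ which makes $\SkG(S)$ a bialgebra.
\end{theorem*}

This coproduct has recently been related to quantised necklace algebras \cite{KT}, and there are similar maps for branched covers \cite{ELPS}. G\'omez Garc\'ia \cite{GG} showed that it comes from a local theory, namely parabolic restriction. We reprove the three theorems stated in the introduction of \cite{GG}, together with Turaev's, without using results of either paper.

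\subsection{Parabolic restriction and defects}
Let $\RG$ be the HOMFLY category and $\RL$ its tensor square, which plays the role of a Levi subgroup. The parabolic category $\RP$ receives monoidal functors $\iota_t^*$ from $\RG$ and $\pi_t^*$ from $\RL$. In Section \ref{sec:parabolic} we prove:

\begin{theorem}[{\cite[Theorem 1.1]{GG}}]\label{A}
The functors $\iota_t^*$ and $\pi_t^*$ combine into a braided monoidal functor
\[\RG\boxtimes\overline{\RL}\longrightarrow Z(\RP)\]
to the Drinfeld centre, where the bar reverses the braiding. In the language of \cite{BJS}, they make $\RP$ a central algebra.
\end{theorem}

A central algebra labels a surface defect in skein theory \cite{BJ}, and line defects were added in \cite{GG,BGJV}. The theory of \cite{GG} is defined on framed surfaces divided into two regions $\SL$ and $\SP$. Section \ref{sec:defect} establishes its locality:

\begin{theorem}[{\cite[Theorem 1.2]{GG}}]\label{B}
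The defect skein modules form a symmetric monoidal functor $\Z$ from marked bipartite framed $2$-dimensional bordisms to categories and bimodules. Its values on the intervals labelled $\mathrm L$ and $\mathrm P$ are $\RL$ and $\RP$.
\end{theorem}

\subsection{Turaev's coproduct}
The main theorem identifies the value of $\Z$ on empty boundary conditions. It is proved in Section \ref{sec:bialgebra}.

\begin{theorem}[{cf.\ \cite[Theorem 1.3]{GG}}]\label{C}
Let $(S,f)$ be a bipartite framed surface such that $\SL$ meets every component of $S$. Then $\Z(S;\varnothing)$ is a $(\SkG(S),\SkL(S))$-bimodule, and the state sum is an isomorphism
\[\Z(S;\varnothing)\cong\SkL(S)=\SkG(S)\otimes\SkG(S).\]
It takes the empty diagram to $1$, the right action to multiplication, and the left action to multiplication through $\Delta_f$.
\end{theorem}

The hypothesis covers both stratifications used in \cite{GG}, where $\SL$ is a collar of the marked boundary or a disc in the torus.

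\subsection{Method and earlier work}
The algebraic difficulty is the invariance of the state sum. In \cite{GG} it is obtained by expanding the relations in Brundan's presentation of $\RG$ \cite{Bru}. For Hecke operators, Majid and Markl \cite{MM} check the corresponding braid relation on the eight summands of $(V_1\oplus V_2)^{\otimes3}$.

We expand neither side of the second and third Reidemeister moves. The skein relation shows that the difference between the two sides does not depend on the order in which the strands are stacked. We may therefore stack them in the order of their incoming labels. The rearrangement inequality then leaves exactly one state on each side (Lemma \ref{sorting}), for all orientations and any number of labels. The same lemma proves that $\Delta_f$ is multiplicative and determines the left action in Theorem \ref{C}.

Our second simplification is to regard a defect diagram as an ordinary diagram in which some labels are prescribed. All the local evaluation maps of \cite{GG} then become one state sum, and the torus needs no separate treatment.

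Several ideas are borrowed. The state sum is that of Jaeger and Turaev. For closed diagrams, the absence of reconnections between layers is the known reason for multiplicativity; see \cite[Section 9]{Tur} and, for necklaces, \cite[Lemma 3.9]{CHLZ}. Restacking strands by the skein relation is a classical device \cite{LM}, and smoothing a third Reidemeister move into second moves goes back to Kauffman \cite{Kau}. Splitting a strand inside $\SL$ and sliding the resulting vertices is an idea of \cite[Section 7]{GG}, which we turn into an induction. The gluing argument is Walker's \cite{Wal}. What we believe to be new is the sorting lemma for open strands and its use to prove invariance.

\section{Background}

\subsection{HOMFLY skein modules}
Put $z=q-q^{-1}$, $a=q^t$ and $\Bbbk=\mathbb C(q)[a^{\pm1}]$. Tensor powers of $\Bbbk$ and of its modules are taken over $\mathbb C(q)$, and $a_i$ denotes $a$ in the $i$th factor.

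Let $S$ be an oriented surface. A \emph{diagram} is an oriented tangle diagram on $S$, and its components are called \emph{strands}. Its endpoints form a finite set $U\subset\partial S$, near which the strands are kept fixed. By Reidemeister's theorem, the skein module $\Sk(S;U)$ is the $\Bbbk$-span of such diagrams modulo isotopy, the Reidemeister moves II and III, and
\begin{equation}\label{homfly}
D_+-D_-=zD_0,\qquad (D\text{ with a kink of sign }\pm)=a^{\pm1}D,\qquad D\sqcup\bigcirc=\frac{a-a^{-1}}{z}\,D.
\end{equation}
Here $D_0$ is the oriented smoothing and $\bigcirc$ bounds a disc. We write $K\cdot D$ for $K$ laid over $D$. This is the product of $\SkG(S)=\Sk(S;\varnothing)$.

A \emph{labelled diagram} $M$ has a label in $\{1,\dots,N\}$ on each strand. If $M_i$ is its part labelled $i$, it has a class
\[[M]=M_1\otimes\dots\otimes M_N\ \in\ \Sk_N(S;U):=\bigoplus_{U=U_1\sqcup\dots\sqcup U_N}\ \bigotimes_i\Sk(S;U_i).\]
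Thus $\Sk_N(S;U)$ is presented by labelled diagrams modulo isotopy, the moves II and III, the relations \eqref{homfly} with $a=a_i$ among strands labelled $i$, and crossing changes between different labels. We set $\SkL(S)=\Sk_2(S;\varnothing)$.

On the square $I^2$, the modules $\Sk$ are the morphism spaces of a monoidal category whose objects are words in $\uparrow,\downarrow$. Its completion under direct sums and summands (Cauchy completion) is $\RG$. Likewise $\Sk_2$ defines $\RL$, with letters $\uparrow_i,\downarrow_i$ for $i=1,2$. In both, the braiding $c_{V,W}$ carries $V$ over $W$.

\subsection{Rotation numbers}
Suppose that $S$ is framed. For an immersed arc $\gamma\colon I\to S$, let $\theta\colon I\to\mathbb R$ be a continuous determination of the angle of $\dot\gamma$ in the framing, and put
\[r(\gamma)=\lfloor\theta(1)/2\pi\rfloor-\lfloor\theta(0)/2\pi\rfloor .\]
This integer is additive under concatenation and invariant under regular homotopies fixed near the ends. For a closed curve it is the usual rotation number, equal to $1$ on a small counterclockwise circle. For a diagram we sum over the strands. Smoothing a crossing does not change this sum.

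\section{Sorting and ordinary restriction}\label{sec:sorting}

\subsection{The state sum}
Fix $N\geq1$ and a framed surface $S$. For a labelled diagram $M$, put
\[\chi(M)=\prod_i\chi_i^{\,r(M_i)},\qquad\text{where}\quad \chi_i=a_1\cdots a_{i-1}\,a_{i+1}^{-1}\cdots a_N^{-1}.\]
The \emph{edges} of a diagram are the parts into which the crossings divide it.

\begin{definition}[\cite{Jae,Tur}]
A \emph{state} $s$ of a diagram $D$ labels its edges by $1,\dots,N$, subject to the following rule. If the upper strand enters a crossing with label $i$ and the lower one with label $j$, then either both keep their labels, or $i>j$ and they exchange labels. In the second case the crossing is \emph{cut}. Smoothing the cut crossings gives a labelled diagram $D_s$:
\[
\begin{tikzpicture}[baseline=-.5ex,scale=.45,thick]
\draw[->] (1,-1) node[below]{$j$} -- (-1,1);
\draw[white,line width=6pt] (-.5,-.5)--(.5,.5);
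\draw[->] (-1,-1) node[below]{$i$} -- (1,1);
\end{tikzpicture}
\quad\text{(not cut)},\qquad\qquad
\begin{tikzpicture}[baseline=-.5ex,scale=.45,thick]
\draw[->] (-1,-1) node[below]{$i$} to[out=45,in=-45] (-1,1);
\draw[->] (1,-1) node[below]{$j$} to[out=135,in=-135] (1,1);
\end{tikzpicture}
\quad\text{(cut, $i>j$)}.
\]
The \emph{state sum} of $D$ is
\begin{equation}\label{sum}
\ev D=\sum_s\Big(\prod_{v\text{ cut}}\operatorname{sgn}(v)\,z\Big)\,\chi(D_s)\,[D_s]\ \in\ \Sk_N(S;U).
\end{equation}
\end{definition}

The state sum is invariant under isotopy. It is also local, because the rule is local and $r$ is additive. That is, whenever a framed surface is glued along parts of its boundary,
\begin{equation}\label{local}
\ev{\operatorname{gl}D}=\operatorname{gl}\ev D,
\end{equation}
where terms whose labels disagree along the seam glue to zero. In particular, an identity between state sums in a disc holds inside any larger diagram.

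\subsection{The sorting lemma}
Given a state and an open strand $\gamma$ of $D$, let $\operatorname{in}(\gamma)$ and $\operatorname{out}(\gamma)$ be the labels of its first and last edges.

\begin{lemma}\label{sorting}
Give each strand $\gamma$ of $D$ a depth $h(\gamma)\in\mathbb R$, so that no strand passes over a strand of smaller depth. Let $s$ be a state in which $h(\gamma)<h(\gamma')$ implies $\operatorname{in}(\gamma)\le\operatorname{in}(\gamma')$ for all open strands $\gamma,\gamma'$. Then $s$ cuts no crossing between strands of different depths.
\end{lemma}

\begin{proof}
At a cut crossing $v$, the label of the upper strand drops by some $d_v>0$ and that of the lower strand rises by $d_v$. Labels change nowhere else, and the total change along a closed strand is zero. Hence
\[\sum_{\gamma\text{ open}}h(\gamma)\big(\operatorname{out}(\gamma)-\operatorname{in}(\gamma)\big)=\sum_{v\text{ cut}}\big(h(\text{lower at }v)-h(\text{upper at }v)\big)\,d_v .\]
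The outgoing labels are a permutation of the incoming ones, since the arcs of $D_s$ pair them up. The incoming labels are ordered like the depths, so the left side is at most $0$ by the rearrangement inequality. Every term on the right is nonnegative, so each is zero.
\end{proof}

\begin{corollary}\label{product}
If $K$ is a closed diagram, then $\ev{K\cdot D}=\ev K\cdot\ev D$ for every diagram $D$.
\end{corollary}

\begin{proof}
Give $K$ depth $0$ and $D$ depth $1$. All open strands have the same depth, so no state cuts a crossing between $K$ and $D$. A state of $K\cdot D$ is therefore a pair of states of $K$ and $D$, and their terms multiply.
\end{proof}

\subsection{Invariance}
Put $A=a_1\cdots a_N$.

\begin{theorem}\label{invariance}
The state sum induces a map $\Sk(S;U)\to\Sk_N(S;U)$, linear with respect to $a\mapsto A$.
\end{theorem}

\begin{proof}
By \eqref{local}, each relation can be checked in a disc.

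\emph{The skein relation.} Fix the two incoming labels. If they are equal, no cut is possible, and $\ev{D_+}-\ev{D_-}=z\ev{D_0}$ is the skein relation for that label. If they differ, the uncut terms of $D_+$ and $D_-$ cancel. Exactly one of these diagrams has the larger label on top, and its cut term contributes $z\ev{D_0}$ to the difference.

\emph{Circles and kinks.} Let $b_i=a_1\cdots a_i\,a_{i+1}^{-1}\cdots a_N^{-1}$. Then $b_0=A^{-1}$, $b_N=A$, $\chi_ia_i=b_i$ and $\chi_ia_i^{-1}=b_{i-1}$. A circle labelled $j$, multiplied by $z$, contributes $\chi_j^{\pm1}(a_j-a_j^{-1})$. This is $b_j-b_{j-1}$ if the circle is counterclockwise and $b_{j-1}^{-1}-b_j^{-1}$ if it is clockwise. In both cases the sum over $j$ is $A-A^{-1}$, as required.

Let a strand enter a positive kink with label $i$. If the loop is counterclockwise, the strand first passes underneath, so a cut splits off a circle labelled $j>i$. If the loop is clockwise, a cut splits off a circle labelled $j<i$. The two kinks therefore multiply the straight strand by
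\[b_i+\sum_{j>i}(b_j-b_{j-1})=A\qquad\text{and}\qquad b_{i-1}^{-1}+\sum_{j<i}(b_{j-1}^{-1}-b_j^{-1})=A .\]
By the skein relation, a negative kink gives $A-(A-A^{-1})=A^{-1}$.

\emph{The moves II and III.} The two sides $D,D'$ of such a move consist of embedded arcs, stacked in the same order. We claim that $\ev D-\ev{D'}$ does not depend on this order.

The claim implies invariance under the move. Indeed, fix the incoming labels and stack the arcs so that these labels weakly increase with depth. By Lemma \ref{sorting}, each side has just one state with these incoming labels, the uncut one. The two resulting labelled diagrams differ by the move itself, so they have the same class and the same weight $\chi$.

For the move II, $D'$ has no crossings. Indexing by the signs of the two crossings, the two stackings of $D$ are $D_{+-}$ and $D_{-+}$. Comparing both with $D_{--}$ gives
\[\ev{D_{+-}}-\ev{D_{-+}}=z\big(\ev{D_{0-}}-\ev{D_{-0}}\big).\]
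If the arcs are parallel, $D_{0-}$ and $D_{-0}$ are isotopic. If they are antiparallel, both are obtained from the same crossingless diagram by adding one negative kink. So the right side vanishes, and invariance under the move II is proved.

For the move III, it suffices to exchange two adjacent layers. This switches one crossing in $D$ and one of the same sign in $D'$, and so changes $\ev D-\ev{D'}$ by $\pm z(\ev{D_0}-\ev{D_0'})$. The third arc lies above both of these layers or below both. Hence $D_0$ and $D_0'$ differ by an isotopy or by two moves II, and the change is zero.
\end{proof}

\section{The parabolic central algebra}\label{sec:parabolic}

\subsection{Mixed diagrams}
From now on $N=2$, unless stated otherwise.

\begin{definition}
A \emph{mixed diagram} is a diagram whose strands are divided into pieces by finitely many \emph{junctions}, away from the crossings. Each piece is either \emph{free}, written $\bullet$, or \emph{pinned} at $1$ or $2$. Every junction separates a free piece from a pinned one, and free pieces always pass over pinned ones. Read in the direction of the strand, the junctions
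\[2\to\bullet\qquad\text{and}\qquad\bullet\to1\]
are called \emph{parabolic}. The state sum of a mixed diagram is \eqref{sum}, restricted to the states which give the label $i$ to every edge meeting a piece pinned at $i$.
\end{definition}

One should think of a free piece as coloured by $V_1\oplus V_2$. The parabolic junctions are the inclusion of $V_2$ and the projection onto $V_1$. A crossing involving a pinned piece is never cut, so a fully pinned diagram has $\ev M=\chi(M)[M]$. Since pinning only discards states, \eqref{local} holds for mixed diagrams, and Corollary \ref{product} holds for $K$ free and $D$ mixed.

\begin{lemma}\label{moves}
The state sum of mixed diagrams respects:
\begin{itemize}
\item[(a)] the moves II and III away from junctions, and \eqref{homfly} with $a=a_1a_2$ among free pieces;
\item[(b)] sliding any junction over a pinned piece, and sliding a parabolic junction under a free piece;
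\item[(c)] the following identities along an edge:
\[(\bullet)=(\bullet\to1\to\bullet)+(\bullet\to2\to\bullet),\qquad(i\to\bullet\to j)=\delta_{ij}\,(i).\]
\end{itemize}
\end{lemma}

\begin{proof}
Without junctions, the state sum is that of the free part laid over that of the pinned part. So (a) follows from Theorem \ref{invariance}. At a cut crossing both pieces are free, and the lower one arrives with label $1$ and leaves with label $2$. The crossing in (b) is therefore cut neither before nor after the slide, and both diagrams have the same states. Part (c) is immediate from the definition.
\end{proof}

\subsection{The half-braidings}
Consider words in the letters $\uparrow_e,\downarrow_e$, with $e\in\{\bullet,1,2\}$. Replacing each free letter by the direct sum of its two pinned versions turns a word $X$ into an object $j_t^*X$ of $\RL$. The state sum of a mixed diagram in the square, from $X$ to $Y$, is then a morphism $j_t^*X\to j_t^*Y$. By \eqref{local}, this respects composition and tensor products.

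\begin{definition}
Let $\operatorname{Hom}(X,Y)\subset\operatorname{Hom}_{\RL}(j_t^*X,j_t^*Y)$ be spanned over $\Bbbk\otimes\Bbbk$ by the state sums of mixed diagrams with only parabolic junctions. The Cauchy completion of the resulting monoidal category is $\RP$.
\end{definition}

The functor $j_t^*\colon\RP\to\RL$ is faithful by construction. By Theorem \ref{invariance}, free diagrams define a monoidal functor $\iota_t^*\colon\RG\to\RP$, with $a\mapsto a_1a_2$. The pinned words generate a copy of $\RL$, whose inclusion is $\pi_t^*$.

\begin{remark}\label{dictP}
In \cite[Section 3.4]{GG}, $\RP$ is also defined as the image in $\RL$ of diagrams made of cups, caps, crossings, one inclusion and one projection. We understand the mixed crossings there to be the half-braidings and their inverses. The letters of \cite{GG} carry integers recording iterated duals, with isomorphisms comparing these duals. Removing the integers inserts $\chi_i^{\pm1}$ for each full turn of a free strand labelled $i$, and this is built into \eqref{sum}. Finally, the subobject in \cite{GG} is $V_1$. Turning diagrams over and exchanging the two labels preserves the state sum, so this choice is immaterial.
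\end{remark}

\begin{proof}[Proof of Theorem \ref{A}]
Let $V$ be a free word, $W$ a pinned word and $X$ any word. Define
\[\sigma_{V,X}\colon V\otimes X\to X\otimes V,\qquad\tau_{W,X}\colon W\otimes X\to X\otimes W\]
by carrying $V$ over $X$ and $W$ under $X$. These morphisms are invertible by the move II, and they satisfy both hexagon identities as diagrams. They are natural in both variables, because a diagram with parabolic junctions can be pushed under a free strand, or over a pinned one, by Lemma \ref{moves}(a) and (b). Moreover $\sigma_{V,V'}=\iota_t^*(c_{V,V'})$ and $\tau_{W,W'}=\pi_t^*(c_{W',W}^{-1})$. We obtain braided functors from $\RG$ and from $\overline{\RL}$ to $Z(\RP)$, since all these data extend to Cauchy completions.

Their tensor product is monoidal, with structure maps $\id_V\otimes\tau_{W,V'}\otimes\id_{W'}$. By the hexagon identities, it is braided provided that $\tau_{W,V}\,\sigma_{V,W}=\id$. This is again the move II, as $V$ is on top in both factors.
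\end{proof}

\section{Defect skein theory}\label{sec:defect}

\subsection{Defect modules}
A \emph{bipartite} framed surface $S$ is divided by a properly embedded $1$-manifold $\ell$ into open regions $\SL$ and $\SP$, one on each side of $\ell$. A \emph{marking} is a family of disjoint intervals and circles in $\partial S\setminus\ell$, each incoming or outgoing, with collars on which the framing is standard. A mixed diagram is \emph{admissible} if its endpoints lie in the marking and its non-parabolic junctions lie in $\SL$. A closed disc in the interior of $S$ is \emph{small} if it misses $\ell$ or is cut in two by a single arc of $\ell$.

\begin{definition}\label{defZ}
Let $U$ be a finite set of oriented points of the marking, each free or pinned. The module $\Z(S;U)$ is the $(\Bbbk\otimes\Bbbk)$-span of admissible diagrams with endpoints $U$, modulo isotopy through admissible diagrams and the following \emph{local relations}: $\sum_k\lambda_kD_k=0$ whenever the $D_k$ agree outside a small disc $B$ and $\sum_k\lambda_k\ev{D_k\cap B}=0$.
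\end{definition}

\begin{remark}\label{dictZ}
This is the module of \cite[Section 6]{GG}, written in projection. There one takes ribbon graphs in $S\times I$. The middle wall carries $\RP$ on $\SP$ and $\RL$ on $\SL$, with a $\mathrm{GL}_t$-region above $\SP$ and an $\mathrm L_t$-region below the wall. The relations are the kernels of local evaluation maps, which project to the wall, read crossings as half-braidings, and compose in $\RP$ or $\RL$. As $j_t^*$ is faithful, one may always compose in $\RL$.

Projecting a graph and expanding its coupons in generators writes it as a combination of admissible diagrams whose junctions are parallel to the framing. Conversely, every such diagram is a graph on the wall, a free piece in $\SL$ being coloured by $\uparrow_1\oplus\uparrow_2$. Its local evaluation is its state sum with the rotation weights of the pinned pieces omitted. Dividing each diagram by these weights therefore matches the generators and the relations of the two descriptions.
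\end{remark}

The identities of Lemma \ref{moves} hold in $\Z(S;U)$ whenever their terms are admissible. Also, \emph{local relations can be shrunk}. Indeed, an isotopy preserving $\ell$ contracts $B$ towards any chosen interior point, taken on $\ell$ if $B$ meets $\ell$. It changes the rotation number of an arc by an integer depending only on the ends of that arc. So it rescales each summand of $\Sk_2$ of the disc by a unit, and takes local relations to local relations.

\subsection{Gluing}
Let $C$ be a compact oriented $1$-manifold with components labelled $\mathrm L$ or $\mathrm P$. The category $\Z(C)$ has the boundary conditions on $C$ as objects and the modules $\Z(C\times I;U,V)$ as morphism spaces. By attaching collars, $\Z(S;-)$ becomes a bimodule between the categories of the incoming and outgoing markings. Bimodules are composed by coends.

\begin{lemma}[{after \cite{Wal}}]\label{gluing}
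If $S'$ is obtained from $S$ by gluing an incoming and an outgoing copy of $C$, then gluing of diagrams induces an isomorphism
\[\int^{V\in\Z(C)}\Z(S;U,V,V)\ \cong\ \Z(S';U).\]
\end{lemma}

\begin{proof}
The coend is $\bigoplus_V\Z(S;U,V,V)$ modulo transferring a diagram on $C\times I$ from one side of the seam to the other. After gluing, a transfer is an isotopy, so the map is well defined.

To invert it, cut a diagram on $S'$ along any parallel copy of $C$ which is transverse to the diagram and avoids its crossings and junctions. Two copies give the same class, by transferring the band between them. During an isotopy, a copy that is suitable at one instant remains so at nearby instants. The cut diagram then changes only by an isotopy and by transferring the band which records the motion of its endpoints. Its class is thus locally constant in time, hence constant. Finally, a local relation can be shrunk off $C$, and then it is a local relation on $S$.
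\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By definition, $\Z$ takes cylinders to identity bimodules and disjoint unions to tensor products over $\Bbbk\otimes\Bbbk$. It respects composition by Lemma \ref{gluing}. If $C$ is an interval, finitely many diagrams on $C\times I$ with the same endpoints can be isotoped to agree outside one small disc. The morphism spaces of $\Z(C)$ are therefore the images of the state sum. For the label $\mathrm P$ these are the morphism spaces of $\RP$. For the label $\mathrm L$ all inclusions and projections are allowed, and we get those of $\RL$. This suffices, because a category and its Cauchy completion are related by an invertible bimodule.
\end{proof}

\subsection{Composition of tangles}
In \cite{GG}, strands may also end on the top and bottom of $S\times I$. In projection, these ends form a set $X$ of free points in $\SP$ and a set $Y$ of pinned points in $S$. They are interior, oriented, framed and in general position. Define $\Z(S;U,X,Y)$ as before, with small discs avoiding $X\cup Y$ and with two further \emph{end moves}: a strand may be pulled under an end in $X$, or over an end in $Y$. Lemma \ref{gluing} and its proof are unchanged.

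\begin{proposition}\label{tangles}
The modules $\Z(S;U,X,Y)$ form a bimodule over the $\mathrm{GL}_t$-skein category of $\SP$ and the $\mathrm L_t$-skein category of $S$, compatibly with gluing. A tangle $K$ acts by laying its free diagram on top, and a labelled tangle $M$ acts by laying $\chi(M)^{-1}M$ underneath.
\end{proposition}

\begin{proof}
We only need to see that the actions are well defined. A generic isotopy of one layer relative to the other is a sequence of end moves and of moves from Lemma \ref{moves}(a) and (b). Here $K$ meets only parabolic junctions, since it lies in $\SP$. An end move at a point where the layers are joined becomes an isotopy. Any other relation in one layer can be shrunk until it misses the other layer, and then holds in the combined diagram. For the relations of the two skein categories this uses Theorem \ref{invariance} and $\ev{\chi(M)^{-1}M}=[M]$.
\end{proof}

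\section{The skein bialgebra and its bimodule}\label{sec:bialgebra}

\subsection{Coproduct and counit}
This subsection depends only on Section \ref{sec:sorting}. Let $\Delta_f$ be the state sum for $N=2$ on closed diagrams.

\begin{theorem}\label{bialgebra}
The map $\Delta_f$ makes $\SkG(S)$ a bialgebra over $\mathbb C(q)$. Its extension to diagrams with endpoints commutes with gluing of framed surfaces.
\end{theorem}

\begin{proof}
The map is well defined by Theorem \ref{invariance} and multiplicative by Corollary \ref{product}. The last assertion is \eqref{local}.

Take a state with three labels and merge the labels $1$ and $2$. The result is a state $s$ with two labels, and the information lost is exactly a two-label state of $(D_s)_1$. The cut crossings of the original state are those of these two states together. The three labels receive the rotation weights $a_3^{-1}\cdot a_2^{-1}$, $a_3^{-1}\cdot a_1$ and $a_1a_2$, which are the $\chi_i$ for $N=3$. So $(\Delta_f\otimes\id)\Delta_f$ is the state sum for $N=3$. Merging $2$ and $3$ instead shows the same for $(\id\otimes\Delta_f)\Delta_f$.

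Let $\varepsilon$ send $a$ and the empty diagram to $1$, and every other diagram to $0$. It respects \eqref{homfly} and is multiplicative. Applying $\varepsilon$ to one factor of $\Delta_f(D)$ leaves only the state in which every edge has the other label, and its weight becomes $1$. So $\varepsilon$ is a counit.
\end{proof}

\subsection{The defect bimodule}
It remains to remove the free pieces from a closed diagram.

\begin{lemma}\label{span}
If $\SL$ meets every component of $S$, then $\Z(S;\varnothing)$ is spanned by fully pinned diagrams.
\end{lemma}

\begin{proof}
Let $D$ have $n$ crossings between free pieces and $m>0$ free pieces. We use lexicographic induction on $(n,m)$.

We may assume that $D$ has a junction. Otherwise, follow a generic path from $\SL$ until it first meets a free strand, and pull a finger of that strand back along the path. The finger passes only over pinned pieces. At its tip, which lies in $\SL$, apply the first identity of Lemma \ref{moves}(c). A free circle becomes a free arc, and $(n,m)$ is unchanged.

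Since $D$ is closed, some pinned piece now has a junction at each end. One of the two is parabolic: the last if the label is $2$, and the first if it is $1$. Slide this junction into the adjacent free piece, passing over any pinned pieces on the way.

Suppose that it reaches a crossing with a free piece. By the skein relation we may assume, up to a diagram with smaller $n$, that it arrives on the lower strand. It then slides through by Lemma \ref{moves}(b), and $n$ drops. Otherwise it reaches the junction at the other end of the free piece. The second identity of Lemma \ref{moves}(c) then gives either zero or a diagram with the same $n$ and smaller $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By \eqref{local}, the state sum defines a map $\Z(S;\varnothing)\to\SkL(S)$. It has the section $[M]\mapsto\chi(M)^{-1}M$. This is well defined because it turns the defining relations of $\SkL(S)$ into isotopies and local relations. The section is onto by Lemma \ref{span}, so the state sum is an isomorphism.

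Let $K$ be a closed free diagram and $M$ a closed pinned diagram, anywhere on $S$. Corollary \ref{product} gives
\[\ev{K\cdot D\cdot\chi(M)^{-1}M}=\Delta_f(K)\,\ev D\,[M].\]
The right side depends only on the classes of $K$, $D$ and $M$. Since the state sum is injective, laying diagrams above and below defines actions of $\SkG(S)$ and $\SkL(S)$, and they are the ones stated.
\end{proof}

\begin{remark}
The boundary condition in Theorem \ref{C} cannot be arbitrary (compare \cite[Proposition 7.1]{GG}). Divide a square into horizontal bands labelled $\mathrm L,\mathrm P,\mathrm L$. Let $D$ be a vertical strand $1\to\bullet\to2$ with one junction in each outer band, so that $\ev D=0$. Laying a horizontal free arc $K$ along the middle band respects all relations, as in Proposition \ref{tangles}. The diagram $K\cdot D$ has exactly one state, in which its crossing is cut. Hence $\ev{K\cdot D}\ne0$, and $D$ is a nonzero element of the kernel of the state sum.
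\end{remark}

\end{document}
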